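\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathscr{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Stable solutions in convex cylinders]{A short proof of the classification\\
of stable solutions\\ of boundary reaction-diffusion equations\\ in convex cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider stable solutions of quasilinear equations in a half-cylinder, with a
reaction on the base and Neumann data on the side. We give a short proof of the
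theorem of Dipierro, Soave and Valdinoci that, for a convex cross-section, these
solutions depend only on the vertical variable. One test function and the
divergence theorem replace both the analysis of level sets and the maximum
principle. The proof yields the two versions of the original result at once,
under weaker assumptions. We also recover the related Poincar\'e-type inequality
and the classification for convex or concave reactions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Stable solutions and convexity}

A basic question about a reaction-diffusion model is whether it can sustain
stable equilibria that vary in space. The answer depends on the shape of the
domain and on where the reaction acts. By a classical theorem of Casten and
Holland~\cite{CH} and Matano~\cite{Ma}, every stable solution of
$-\Delta u=f(u)$ with zero Neumann data in a bounded convex domain is constant.
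The analogous statement can fail when the reaction acts on the whole boundary
of a convex domain, see~\cite{CCK}.

Dipierro, Soave and Valdinoci~\cite{DSV} treated an intermediate situation,
motivated by the spectral fractional Laplacian. Their domain is a half-cylinder
$\Omega\times(0,+\infty)$, and the boundary reaction acts only on its base.
They proved that, for convex~$\Omega$, stable solutions are independent of the
horizontal variables. Their result comes in two versions, with different
hypotheses and different proofs.

The first proof uses a geometric inequality in the style of Sternberg and
Zumbrun~\cite{SZ} to show that the level sets are flat, and then follows these
sets up to the boundary. It needs $\pa\Omega$ to have positive curvatures, as
does its later adaptation to bounded domains in~\cite{DPV}. The second proof is
modeled on~\cite{CH}. It shows that the derivatives of the solution minimize the
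stability functional, and concludes by the Harnack inequality and the Hopf
Lemma. It needs a global integrability condition. For semilinear equations in
unbounded convex domains with quadratic volume growth, Nordmann~\cite{No}
obtained a related classification without strict convexity, using a positive
generalized eigenfunction and a Liouville theorem.

The purpose of this note is to prove both versions by a single argument that
uses only integration by parts and the Cauchy--Schwarz inequality.

\subsection{The mathematical setting}

We work in the framework of~\cite{DSV}. Let $n\ge1$ and let
$\Omega\subset\R^n$ be a bounded domain of class~$C^2$. The problem is
\begin{equation}\label{problem}
\begin{cases}
\div\big(a(y,|\nabla u|)\nabla u\big)=g(y,u) & \text{in }\Cyl:=\Omega\times(0,+\infty),\\
\pa_\nu u=0 & \text{on }\pa_L\Cyl:=\pa\Omega\times(0,+\infty),\\
-a(y,|\nabla u|)\,\pa_yu=f(u) & \text{on }\pa_B\Cyl:=\Omega\times\{0\}.
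\end{cases}
\end{equation}
Points are written $(x,y)$, with $x\in\Omega$ and $y>0$, and $\nu$ is the outer
unit normal to~$\pa_L\Cyl$. The function $f$ is locally Lipschitz, while $g$ is
continuous in~$y$ and locally Lipschitz in~$u$. The coefficient $a(y,t)$ is
continuous for $y>0$, $t\ge0$, is of class $C^1$ for $y,t>0$, and satisfies
\begin{equation}\label{ell}
a>0,\qquad a+ta_t>0,\qquad t|a_t|\le Ca,\qquad \lim_{t\to0}t\,a_t(y,t)=0 .
\end{equation}
For $\eta\in\R^{n+1}$ we set
\[
\B(y,\eta):=a(y,|\eta|)\,\mathrm{Id}+\frac{a_t(y,|\eta|)}{|\eta|}\,\eta\otimes\eta,
\qquad \B(y,0):=a(y,0)\,\mathrm{Id}.
\]
By~\eqref{ell}, for each $y>0$ the map $\eta\mapsto a(y,|\eta|)\eta$ is of
class~$C^1$, with Jacobian matrix $\B(y,\eta)$. This matrix has eigenvalue $a$
on~$\eta^\perp$ and eigenvalue $a+|\eta|a_t$ in the direction of~$\eta$. Hence
\begin{equation}\label{Bbound}
0<\B\le Ca\,\mathrm{Id}.
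\end{equation}
From now on, $a$ and $\B$ stand for $a(y,|\nabla u|)$ and $\B(y,\nabla u)$. We
write $|\xi|_\B^2:=\langle\B\xi,\xi\rangle$ and, for a vector-valued
function~$\Phi$, $|\nabla\Phi|_\B^2:=\sum_k|\nabla\Phi_k|_\B^2$.

The regularity assumed in~\cite{DSV} is the following:
\begin{equation}\label{reg}
\begin{split}
&u\in C(\overline\Cyl)\cap C^2(\overline\Omega\times(0,+\infty)),\qquad
\nabla_xu,\ D_x^2u\in L^2(\pa_B\Cyl),\\
&\pa_\nu u=0\ \text{ on }\pa\Omega\times[0,+\infty),\quad\text{and, for every }R>0,\\
&a\big(|\nabla u|^2+|D^2_xu|^2+|\nabla_xu_y|^2+|D_x^3u|^2+|D_x^2u_y|^2\big)
\in L^1(\Omega\times(0,R)).
\end{split}
\end{equation}
The conditions at $y=0$ are meant in the sense of traces: $v:=u(\cdot,0)$ lies in
$H^2(\Omega)$, its derivatives $\nabla v$ and $D^2v$ are the traces of
$\nabla_xu$ and $D^2_xu$, and $\pa_\nu v=0$.

Let $\A$ be the space of functions $\varphi\in W^{1,1}_{\rm loc}(\Cyl)$ that
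vanish for large~$y$, satisfy $a|\nabla\varphi|^2\in L^1(\Cyl)$, and have a trace
in $L^2(\pa_B\Cyl)$. A \emph{solution} of~\eqref{problem} is a function $u$
satisfying~\eqref{reg} and
\begin{equation}\label{weak}
\int_\Cyl a\,\nabla u\cdot\nabla\varphi+\int_\Cyl g(y,u)\,\varphi
=\int_{\pa_B\Cyl}f(u)\,\varphi\qquad\text{for all }\varphi\in\A.
\end{equation}
It is \emph{stable} if
\begin{equation}\label{stable}
I(\varphi):=\int_\Cyl|\nabla\varphi|_\B^2+\int_\Cyl g_u(y,u)\,\varphi^2
-\int_{\pa_B\Cyl}f'(u)\,\varphi^2\ge0\qquad\text{for all }\varphi\in\A.
\end{equation}
Here $g_u(y,u)$ and $f'(u)$ are measurable functions that agree with the
derivatives wherever these exist. As the definitions presuppose, the integrals
in~\eqref{weak} and~\eqref{stable} converge absolutely.

\subsection{Classification in convex domains}

The main result reads as follows.

\begin{theorem}\label{main}
Let $\Omega$ be convex and let $u$ be a stable solution of~\eqref{problem}.
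Suppose that, for some $C>0$,
\begin{equation}\label{energy}
\int_{\Omega\times(0,R)}a\,|\nabla_xu|^2\le CR^2\qquad\text{for all }R\ge1.
\end{equation}
Then $u$ is a function of $y$ alone.
\end{theorem}

Theorem~1.2 of~\cite{DSV} is this statement with the additional requirements
that $n\ge2$ and that all the principal curvatures of $\pa\Omega$ be positive.
Theorem~1.3 of~\cite{DSV} is this statement with~\eqref{energy} replaced by the
stronger condition
\[
a\big(|\nabla u|^2+|D_x^2u|^2+|\nabla_xu_y|^2\big)+|g_u(y,u)|\,|\nabla_xu|^2\in L^1(\Cyl).
\]
Thus Theorem~\ref{main} contains both. Some restriction on the growth is
necessary, as shown by the stable solution $e^y\cos x$ on
$(0,2\pi)\times(0,+\infty)$ given in~\cite{DSV}.

The idea is easiest to see for $-\Delta u=f(u)$ in a bounded convex domain,
where $I(\varphi)=\int_\Omega\big(|\nabla\varphi|^2-f'(u)\varphi^2\big)$. Put
$W:=\sqrt{|\nabla u|^2+\eps^2}$ and $N:=\nabla u/W$. Convexity gives
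$\sum_jI(u_{x_j})\le0$, so that
\[
0\le I(W)\le\eps^2I(1)-\int_\Omega W^2|\nabla N|^2 .
\]
Since $N$ is tangent to the boundary,
\[
\int_\Omega\frac{|\nabla u|^2}{W}=-\int_\Omega u\div N
\le C\left(\int_{\{\nabla u\ne0\}}\frac{\eps^2}{W^2}\right)^{1/2}.
\]
Letting $\eps\to0$, we find $\int_\Omega|\nabla u|=0$. In the cylinder, one only
has to insert cutoffs in~$y$.

Several ingredients are borrowed. The computation of $\sum_jI(u_{x_j})$ and the
use of convexity go back to~\cite{CH,Ma}, and were carried out
for~\eqref{problem} in~\cite{DSV}. Testing stability with the modulus of the
gradient is the idea of~\cite{SZ}; see~\cite{FSV,DSV} for its combination with a
logarithmic cutoff. Replacing $|\nabla u|$ by $W$ is a routine regularization,
and the resulting bound is a relative of the logarithmic estimates
of~\cite{Mo,BP}. What we have not found in earlier work is the way the argument
ends: we keep the term of order~$\eps^2$ and feed it into the divergence theorem
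for~$N$. This step takes the place of the study of level sets, of positive
eigenfunctions and of all maximum principles.

Theorem~\ref{main} also shortens the application to $(-\Delta_N)^{1/2}v=f(v)$
in Section~7 of~\cite{DSV}. The harmonic extension of~$v$ has finite Dirichlet
integral by definition, so~\eqref{energy} is automatic. Once~\eqref{reg} has
been checked, the decay estimate in Lemma~7.1 there is no longer needed.

\subsection{A Poincar\'e-type formula and convex/concave nonlinearities}

We add short proofs of the other two results of~\cite{DSV} on
problem~\eqref{problem}. Neither requires $\Omega$ to be convex, and neither is
used in the proof of Theorem~\ref{main}. The first is Theorem~1.1 of~\cite{DSV}.

\begin{theorem}\label{poincare}
If $u$ is a stable solution of~\eqref{problem} and $\psi\in C^1(\overline\Cyl)$
vanishes for large~$y$, then
\begin{multline*}
\int_\Cyl\Big(\sum_{j=1}^n|\nabla u_{x_j}|_\B^2-\big|\nabla|\nabla_xu|\big|_\B^2\Big)\psi^2
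-\int_{\pa_L\Cyl}a\,(\nabla u\cdot\pa_\nu\nabla u)\,\psi^2\\
\le\int_\Cyl|\nabla_xu|^2\,|\nabla\psi|_\B^2 .
\end{multline*}
\end{theorem}

The second is Theorem~1.4 of~\cite{DSV}, without the hypothesis that
$a\,\pa_yu$ be continuous up to the base.

\begin{theorem}\label{concave}
Suppose that $g\equiv0$, that $a_t\le0$, and that $f\in C^1(\R)$ is strictly convex or
strictly concave. Then every bounded stable solution of~\eqref{problem} satisfying
\begin{equation}\label{parabolic}
a|\nabla u|^2\in L^1(\Cyl)\qquad\text{and}\qquad
\lim_{R\to+\infty}\frac1{R^2}\int_{\Omega\times(R,2R)}a=0
\end{equation}
is constant.
\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:tool} contains two identities for the functional~$I$, from which
Theorem~\ref{main} is deduced in Section~\ref{sec:main}. Theorems~\ref{poincare}
and~\ref{concave} are proved in Sections~\ref{sec:poi} and~\ref{sec:conc}.

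\section{Toolbox}\label{sec:tool}

We use the standard calculus of Sobolev functions. In particular, the gradient
of a $W^{1,1}_{\rm loc}$ function vanishes almost everywhere on any set where the
function is constant, see~\cite[Lemma~7.7]{GT}.

\subsection{The stability functional on the horizontal derivatives}

\begin{lemma}\label{lem:bochner}
Let $u$ be a solution of~\eqref{problem} and let $\psi\in C^2(\overline\Cyl)$
vanish for large~$y$. Then $\psi u_{x_j}\in\A$ and
\begin{equation}\label{bochner}
\sum_{j=1}^nI(\psi u_{x_j})=\int_\Cyl|\nabla_xu|^2\,|\nabla\psi|_\B^2
+\int_0^{+\infty}\!\!\int_{\pa\Omega}a\,(\nabla u\cdot\pa_\nu\nabla u)\,\psi^2 .
\end{equation}
If $\Omega$ is convex, the last term is nonpositive.
\end{lemma}

\begin{proof}
Let $Z:=\psi^2\nabla_xu$ and $\varphi:=\div_xZ$. By~\eqref{reg}, both
$\psi u_{x_j}$ and $\varphi$ belong to~$\A$. We insert $\varphi$ in~\eqref{weak}
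and integrate by parts in~$x$.

For almost every $y>0$ we have
$\nabla Z_j(\cdot,y)\in H^1(\Omega)\cap C(\overline\Omega)$. Moreover,
$\pa_{x_j}(a\nabla u)=\B\nabla u_{x_j}$, and $Z\cdot\nu=0$ on~$\pa\Omega$. For
such~$y$ it follows that
\begin{multline*}
\int_\Omega\big(a\nabla u\cdot\nabla\varphi+g(y,u)\varphi\big)
=-\sum_j\int_\Omega\Big(\langle\B\nabla u_{x_j},\nabla Z_j\rangle
+g_u(y,u)\,\psi^2u_{x_j}^2\Big)\\
+\sum_j\int_{\pa\Omega}a\,(\nabla u\cdot\nabla Z_j)\,\nu_j .
\end{multline*}
By the Neumann condition, $\sum_j\nu_j\nabla Z_j=\psi^2\pa_\nu\nabla u$
on~$\pa\Omega$. On the base, in the same way,
\[
\int_{\pa_B\Cyl}f(u)\,\varphi=-\int_{\pa_B\Cyl}f'(u)\,\psi^2|\nabla_xu|^2 .
\]
We integrate the first identity in~$y$ and substitute both into~\eqref{weak}.
This gives~\eqref{bochner}, because
\[
\langle\B\nabla u_{x_j},\nabla Z_j\rangle
=|\nabla(\psi u_{x_j})|_\B^2-u_{x_j}^2|\nabla\psi|_\B^2 .
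\]
Finally, $\nabla u$ is tangent to~$\pa_L\Cyl$, so we may differentiate the
relation $\nabla u\cdot\nu=0$ in the direction of~$\nabla u$. As $\nu$ is
horizontal and independent of~$y$, we get
\begin{equation}\label{sff}
\nabla u\cdot\pa_\nu\nabla u=-\mathrm{II}(\nabla_xu,\nabla_xu),
\end{equation}
where $\mathrm{II}(\xi,\xi):=\xi\cdot\pa_\xi\nu$ is the second fundamental form
of~$\pa\Omega$ (both sides vanish if $n=1$). This form is nonnegative when
$\Omega$ is convex.
\end{proof}

\subsection{Testing with the modulus of a vector field}

\begin{lemma}\label{lem:kato}
Let $u$ be a stable solution of~\eqref{problem} and let
$\Phi=(\Phi_1,\dots,\Phi_d)$ have components in $\A\cap C^1(\Cyl)$. Then
\[
\int_{\{\Phi\ne0\}}|\Phi|^2\,\Big|\nabla\frac{\Phi}{|\Phi|}\Big|_\B^2\le\sum_{k=1}^dI(\Phi_k).
\]
\end{lemma}

\begin{proof}
Since $\big|\nabla|\Phi|\big|\le|\nabla\Phi|$, we have $|\Phi|\in\A$. Where
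$\Phi\ne0$, write $\Phi=|\Phi|E$. Then $\sum_kE_k^2=1$ and
$\sum_kE_k\nabla E_k=0$, hence
\begin{equation}\label{polar}
|\nabla\Phi|_\B^2=\big|\nabla|\Phi|\big|_\B^2+|\Phi|^2\,|\nabla E|_\B^2 .
\end{equation}
Almost everywhere on $\{\Phi=0\}$, both $\nabla\Phi$ and $\nabla|\Phi|$ vanish.
The terms without derivatives are the same in $I(|\Phi|)$ and in
$\sum_kI(\Phi_k)$. Therefore
\[
0\le I(|\Phi|)=\sum_kI(\Phi_k)-\int_{\{\Phi\ne0\}}|\Phi|^2\,|\nabla E|_\B^2 .\qedhere
\]
\end{proof}

\section{Classification in convex domains: proof of Theorem~\ref{main}}\label{sec:main}

Fix $0<\alpha<\beta$ and let $S:=\Omega\times(\alpha,\beta)$. It is enough to show
that $\nabla_xu=0$ in~$S$. Choose $\zeta=\zeta(y)\in C_c^\infty((0,+\infty))$
with $\zeta=1$ on $[\alpha,\beta]$, and for $\eps>0$ define
\[
W:=\sqrt{|\nabla_xu|^2+\eps^2},\qquad N:=\frac{\nabla_xu}{W}.
\]
We claim that
\begin{equation}\label{key}
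\int_SW^2\,|\nabla N|_\B^2\le\eps^2I(\zeta).
\end{equation}
To see this, take a smooth $\chi:[0,+\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and
to $0$ on $[2,+\infty)$, and let
\[
\psi_m(y):=\frac1m\sum_{k=m+1}^{2m}\chi(2^{-k}y).
\]
Then $\psi_m=1$ on $[0,2^m]$, and the derivative of the $k$th summand vanishes
outside $(2^k,2^{k+1})$. By Lemma~\ref{lem:bochner}, \eqref{Bbound}
and~\eqref{energy},
\[
\sum_{j=1}^nI(\psi_mu_{x_j})\le\frac C{m^2}\sum_{k=m+1}^{2m}4^{-k}
\int_{\Omega\times(2^k,2^{k+1})}a\,|\nabla_xu|^2\le\frac{C'}m .
\]
Now apply Lemma~\ref{lem:kato} to
\[
\Phi:=\big(\psi_m\nabla_xu,\ \eps\zeta\big).
\]
If $2^m\ge\beta$, then in $S$ we have $|\Phi|=W$, and the first $n$ components of
$\Phi/|\Phi|$ are those of~$N$. So the left-hand side of~\eqref{key} is at most
$C'/m+\eps^2I(\zeta)$. Letting $m\to+\infty$ proves~\eqref{key}.

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
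For each $y\in(\alpha,\beta)$, the field $N(\cdot,y)$ is of class
$C^1(\overline\Omega)$ and is tangent to~$\pa\Omega$. With
$M:=\sqrt n\,\sup_S|u|$, the divergence theorem gives
\begin{equation}\label{slice}
\int_\Omega\frac{|\nabla_xu|^2}{W}\,dx=-\int_\Omega u\,\div_xN\,dx
\le M\int_\Omega|\nabla N|\,dx .
\end{equation}
Let $\lambda(y)$ be the minimum over $x\in\overline\Omega$ of the least eigenvalue
of~$\B$ at $(x,y)$. Since $\B$ is continuous in~$x$, the function $\lambda$ is
measurable and positive. It is bounded on $(\alpha,\beta)$, because
$\lambda\le a$.

We multiply~\eqref{slice} by $\lambda(y)$ and integrate over $(\alpha,\beta)$.
Outside $S':=S\cap\{\nabla_xu\ne0\}$ we have $N=0$, so $\nabla N=0$ almost
everywhere in $S\setminus S'$. By the Cauchy--Schwarz inequality and~\eqref{key},
\begin{align*}
\int_S\lambda\,\frac{|\nabla_xu|^2}{W}
&\le M\left(\int_S\lambda\,W^2|\nabla N|^2\right)^{1/2}
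\left(\int_{S'}\frac\lambda{W^2}\right)^{1/2}\\
&\le M\sqrt{I(\zeta)}\,\left(\int_{S'}\lambda\,\frac{\eps^2}{|\nabla_xu|^2+\eps^2}\right)^{1/2}.
\end{align*}
As $\eps\to0$, the last integral tends to zero by dominated convergence, while the
left-hand side tends to $\int_S\lambda\,|\nabla_xu|$. Hence $\nabla_xu=0$ in~$S$.
\end{proof}

\section{The Poincar\'e-type formula: proof of Theorem~\ref{poincare}}\label{sec:poi}

The three weights in the inequality are integrable on bounded ranges of~$y$. For
the two weights in~$\Cyl$, this follows from~\eqref{Bbound} and~\eqref{reg}.
By~\eqref{sff}, the weight on $\pa_L\Cyl$ is at most $Ca|\nabla_xu|^2$ in absolute
value. The $x$-gradient of $a|\nabla_xu|^2=\sum_j(au_{x_j})\,u_{x_j}$ is bounded by
$Ca|\nabla_xu|\,|\nabla\nabla_xu|$, so the trace inequality in $W^{1,1}(\Omega)$
and~\eqref{reg} settle this case too.

By approximation in~$C^1$, we may therefore assume that $\psi$ is smooth. Take
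$\Phi:=\psi\nabla_xu$. Where $\Phi\ne0$ we have
$\Phi/|\Phi|=\pm\nabla_xu/|\nabla_xu|$, with a locally constant sign.
So~\eqref{polar}, applied to~$\nabla_xu$, gives
\[
|\Phi|^2\,\Big|\nabla\frac\Phi{|\Phi|}\Big|_\B^2
=\Big(\sum_j|\nabla u_{x_j}|_\B^2-\big|\nabla|\nabla_xu|\big|_\B^2\Big)\psi^2 .
\]
The right-hand side vanishes almost everywhere on $\{\Phi=0\}$. The inequality now
follows from Lemma~\ref{lem:kato} and~\eqref{bochner}.\qed

\section{Convex/concave nonlinearities: proof of Theorem~\ref{concave}}\label{sec:conc}

As in~\cite{CH,DSV}, we compare the equation with the stability condition on a
vertical translate of~$u$. Truncating this translate lets us avoid the maximum
principle.

Replacing $u$ by $-u$ and $f(s)$ by $-f(-s)$ if necessary, we assume that $f$ is
strictly convex. Let $\tau_R(y):=\chi(y/R)$, with $\chi$ as in
Section~\ref{sec:main}. By~\eqref{parabolic} and the Cauchy--Schwarz inequality,
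\begin{equation}\label{small}
\int_\Cyl a\,|\nabla\tau_R|^2\to0\qquad\text{and}\qquad
\int_\Cyl a\,|\nabla u|\,|\nabla\tau_R|\to0\qquad\text{as }R\to+\infty .
\end{equation}
Taking $\varphi=\tau_R$ in~\eqref{weak}, we deduce that $\int_\Omega f(v)=0$,
where $v=u(\cdot,0)$.

Suppose that $v$ is not constant. Then $f(c)\le0$ for some $c<\max v$, since
otherwise $f(v)$ would be nonnegative and not identically zero. Let
$w:=(u-c)^+$. As $a_t\le0$, we have $\B\le a\,\mathrm{Id}$.
Using~\eqref{stable}, and then~\eqref{weak} and~\eqref{small}, we obtain
\begin{align*}
\int_{\pa_B\Cyl}f'(u)\,w^2\le\int_\Cyl a\,|\nabla(w\tau_R)|^2
&=\int_\Cyl a\,\nabla u\cdot\nabla(w\tau_R^2)+\int_\Cyl a\,w^2|\nabla\tau_R|^2\\
&=\int_{\pa_B\Cyl}f(u)\,w+o(1).
\end{align*}
In the limit $R\to+\infty$, this reads
\[
\int_{\{v>c\}}(v-c)\,\big[f(v)+f'(v)(c-v)\big]\ge0 .
\]
By strict convexity, the expression in square brackets is smaller than
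$f(c)\le0$. Since $\{v>c\}$ has positive measure, this is a contradiction.

Thus $v$ equals a constant~$c_0$. Taking $\varphi=(u-c_0)\tau_R$
in~\eqref{weak} and using~\eqref{small}, we find $\int_\Cyl a|\nabla u|^2=0$, so
$u$ is constant.\qed

\end{document}
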